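\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\Top}{top}

\begin{document}
\title{Brunnian links of 3-balls in the 4-sphere and their covering links}
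\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\ge2$, we show that the iterated covering links of $\pi_1$-trivial $n$-component Brunnian links of $3$-balls in $S^4$ are exactly the $\pi_1$-trivial links with virtually unknotted components. Each of these arises from infinitely many Brunnian links, no two of which are even topologically isotopic. The $\pi_1$-trivial Brunnian links, together with the unlink, form an abelian group of infinite rank. It has a direct summand consisting of infinitely many copies of the group of all virtually unknotted $3$-balls.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Budney and Gabai \cite{BG21} discovered that the unknotted $2$-sphere in $S^4$ bounds infinitely many non-isotopic $3$-balls. Using their diffeomorphisms, Kim, Nahm, and Tatsuoka \cite[Theorem 1.2]{KNT} produced, for every $n\ge2$, infinitely many $n$-component Brunnian links of $3$-balls that are distinct up to smooth isotopy. In this paper we show that Brunnian links with any fixed number of components are universal: subject to two necessary conditions, every link of $3$-balls can be recovered from one of them by passing to covers. We also distinguish Brunnian links up to topological isotopy.

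\begin{defn}[Links of $3$-balls]\label{def:link}
Fix a union $B=B_1\sqcup\cdots\sqcup B_n$ of disjoint $3$-balls in $S^4$, called the \emph{unlink}, and write $K_i=\partial B_i$ and $K=\partial B$. An $n$-component \emph{link} is a union $L=L_1\sqcup\cdots\sqcup L_n$ of disjoint $3$-balls with $\partial L_i=K_i$, considered up to isotopy rel.\ $K$.

The link $L$ is \emph{Brunnian} if it is not the unlink, but $L\setminus L_i$ is isotopic to $B\setminus B_i$ rel.\ $K\setminus K_i$ for every $i$. It is \emph{$\pi_1$-trivial} if $L=f(B)$ for a diffeomorphism $f$ of $S^4$ rel.\ $K$ that induces an inner automorphism of $\pi_1(S^4\setminus K)$.
\end{defn}

\begin{defn}[Covering links]\label{def:cover}
Choose a component $L_j$ of a link $L$. The other components lift to disjoint $3$-balls in the universal cover $\R^4$ of $S^4\setminus K_j$. A finite nonempty collection of these lifts, viewed in $S^4=\R^4\cup\{\infty\}$, is a \emph{covering link} of $L$; the corresponding lifts of $B$ serve as the unlink. Repeating this operation gives the \emph{iterated covering links} of $L$.
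\end{defn}

Following \cite[Definition 9.13]{BG21}, a $3$-ball is \emph{virtually unknotted} if it becomes unknotted in some finite cyclic cover of $S^4$ branched along its boundary. Our main theorem is the following characterization.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $L$ be a link of $3$-balls with any number of components. The following are equivalent.
\begin{enumerate}
\item $L$ is $\pi_1$-trivial and each of its components is virtually unknotted.
\item $L$ is an iterated covering link of a $\pi_1$-trivial $n$-component Brunnian link.
\item $L$ is an iterated covering link of infinitely many $\pi_1$-trivial $n$-component Brunnian links, no two of which are topologically isotopic rel.\ $K$.
\end{enumerate}
\end{thm}

Taking $L$ to be an unknotted ball gives the theorem of \cite{KNT} with topological isotopy in place of smooth isotopy. Every ball obtained by barbell implantations is virtually unknotted \cite[Corollary 9.15]{BG21}. The condition on the components in (1) can be dropped if and only if the smooth Schoenflies conjecture holds \cite[Theorem 9.11]{BG21}.

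The proof of Theorem~\ref{thm:main} rests on a group structure. Composition of diffeomorphisms makes the $\pi_1$-trivial $n$-component links into an abelian group $\cA_n$. The Brunnian ones, together with the unlink, form a subgroup $\cB_n$. In particular $\cB_1=\cA_1$ is the group of all knotted $3$-balls, and the virtually unknotted balls form a subgroup $\cV$ of it.

\begin{thm}\label{thm:group}
Let $n\ge2$.
\begin{enumerate}
\item $\cA_n\cong\bigoplus_S\cB_{|S|}$, where $S$ ranges over the nonempty subsets of $\{1,\dots,n\}$.
\item For any integers $m_1,m_2,\ldots\ge2$, the group $\cB_n$ surjects onto $\bigoplus_{k=1}^\infty\cB_{m_k}$.
\item $\cB_n$ has a direct summand isomorphic to $\bigoplus_{k=1}^\infty\cV$.
\item $\cB_n$ contains a free abelian group of infinite rank, no two of whose elements are topologically isotopic rel.\ $K$.
\end{enumerate}
\end{thm}

One might ask for Brunnian links whose proper sublinks are standard rel.\ all of $K$. Our last result shows that there are none.

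\begin{thm}\label{thm:rigid}
Let $L$ and $L'$ be $n$-component links. If $L_i$ and $L_i'$ are isotopic rel.\ $K$ for each $i$ separately, then $L$ and $L'$ are isotopic rel.\ $K$.
\end{thm}

Two of our constructions come from \cite{KNT}: the configuration of three circles in \cite[Theorem 4.1]{KNT}, and the use of Bing doubling and cyclic covers in \cite[Theorem 4.2]{KNT}. That a component of a Brunnian link can lift to a knotted ball is observed in \cite[Remark 4.3]{KNT}. The links there are distinguished by Tatsuoka's splitting spheres \cite{Tat}. We instead construct inverses to these operations, so that our arguments apply to arbitrary links. Our only input on the existence of knotting is Theorem~\ref{thm:BG}, due to Budney and Gabai. Covering links are a familiar tool in classical link concordance; see \cite{CO,CK}.

\begin{rem}
Niu \cite{Niu26} independently constructed infinitely many two-component Brunnian links, which he detects with a version of the $W_3$ invariant of \cite{BG21}. Brunnian links of handlebodies with a component of positive genus are constructed in \cite{KNT2}.
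\end{rem}

\begin{rem}[$\pi_1$-triviality]
Every two-component link is $\pi_1$-trivial, by Nielsen's theorem that an automorphism of a free group of rank two which is trivial on homology is inner. The links of \cite{KNT} are also $\pi_1$-trivial. For $n\ge3$ the condition excludes some elementary Brunnian links; see Remark~\ref{rem:push}.
\end{rem}

\begin{rem}[Topological isotopy]
Our topological isotopies fix $K$ pointwise but are otherwise uncontrolled near $K$. With this freedom every single ball $f(B_1)$ can be unknotted: arrange that $f$ is the identity near a point of $K_1$, and apply the Alexander trick to the complementary ball pair $(B^4,B^2)$. Theorem~\ref{thm:group}(4) shows that linking survives.
\end{rem}

\begin{rem}
We do not compute $\cB_n$; by Theorem~\ref{thm:group}(3), it contains the unknown group $\cV$ as a summand. The groups $\cB_2,\cB_3,\ldots$ are all quotients of one another, but we do not know whether they are isomorphic.
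\end{rem}

\subsection{Organization}
Section~\ref{sec:group} sets up the group of links and proves Theorems~\ref{thm:group}(1) and~\ref{thm:rigid}. Section~\ref{sec:cover} studies covering links. In Section~\ref{sec:brunnian} we construct Brunnian links with prescribed covering links, and finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:group}.

\subsection{Conventions}
We work in the smooth oriented category unless we say ``topological''. Isotopies are ambient, and $\approx$ denotes smooth isotopy. ``Rel.\ $F$'' means that $F$ is fixed pointwise.

We freely use isotopy extension, uniqueness of tubular neighborhoods, the disc theorem, and the fact that homotopic embeddings of a finite graph in a $4$-manifold are isotopic. We also use that $\Diff^+(S^2)$, $\Diff^+(S^3)$ and $\Diff_\partial(B^3)$ are connected \cite{Smale,Cerf}.

\section{The group of links}\label{sec:group}

In this section we describe links by diffeomorphisms of the exterior of $K$, and $\pi_1$-trivial links by diffeomorphisms of a $1$-handlebody. For one component this point of view is due to \cite{BG21}; for several components, compare \cite{Niu25,Niu26}.

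\subsection{Links and diffeomorphisms}\label{subsec:diffeos}
Choose disjoint $4$-balls $N_1,\dots,N_n$ such that $N_i$ is identified with a round ball in $\R^4$ and $B_i$ with a smaller concentric ball in $\R^3$. Let $\nu K\subset\bigcup\Int N_i$ be a thin open tubular neighborhood of $K$, and let $X_n=S^4\setminus\nu K$. Recording the signed intersections of a loop with $B$ identifies $\pi_1X_n$ with the free group $F_n=\langle x_1,\dots,x_n\rangle$. We identify $X_1$ with $S^1\times B^3$ so that $B_1\cap X_1=1\times B^3$.

Let $\cM_n=\pi_0\Diff_\partial(X_n)$; we extend its elements over $S^4$ by the identity. On a collar $S^1\times S^2\times[0,1]$ of the $i$th boundary component $\partial_iX_n$, define
\[
\rho_i(z,v,s)=(R_{2\pi s}z,v,s),\qquad \tau_i(z,v,s)=(z,R_{2\pi s}v,s),
\]
where $R_\theta$ is rotation by $\theta$. Call a diffeomorphism \emph{local} if it is supported in an interior $4$-ball. Let $Z_n\le\cM_n$ be generated by the $\rho_i$, the $\tau_i$, and the local diffeomorphisms. Each generator can be isotoped to have support in an arbitrarily thin collar of $\partial X_n$, so $Z_n$ is central.

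We need two observations about these generators.
\begin{enumerate}
\item[(a)] The rotations of $S^2$ extend over $N_i$. So we may slide the twisting of $\tau_i$ across $N_i\cap X_n$, and $\tau_i$ is isotopic to the sphere twist along $\partial N_i$.
\item[(b)] The rotations of $S^1$ and of $S^2$ extend over $X_1=S^1\times B^3$. So the twisting can be unwound, and $\rho_1$ and $\tau_1$ are trivial in $\cM_1$. The isotopy that unwinds $\rho_1$ carries everything outside the collar once around $S^1$.
\end{enumerate}

Let $\cL_n$ be the set of $n$-component links.

\begin{prop}\label{prop:group}
The map $f\mapsto f(B)$ induces a bijection $\cM_n/Z_n\to\cL_n$.
\end{prop}

\begin{proof}
Let $G$ be the group of isotopy classes rel.\ $K$ of diffeomorphisms of $S^4$ rel.\ $K$. The space $\mathrm{Map}(K,SO(2))$ is connected, and its fundamental group $\Z^n$ is generated by the rotations about the $K_i$. By uniqueness of tubular neighborhoods, $\cM_n\to G$ is onto and its kernel is generated by the $\rho_i$.

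Any link is the image of an embedding of $B$ that is the identity on $K$. Hence $G$ acts transitively on $\cL_n$, by the disc theorem. The group $Z_n$ stabilizes the unlink, since $\rho_i$ is trivial in $G$, $\tau_i$ preserves $B$, and the support of a local diffeomorphism can be moved off $B$.

Conversely, suppose $f(B)\approx B$ rel.\ $K$. By isotopies rel.\ $K$ we arrange successively that $f(B)=B$, that $f$ is the identity on $B$, and that $f$ is the identity on $\bigcup N_i$. After composing with a local diffeomorphism, $f$ is trivial in $\pi_0\Diff^+(S^4)$. It therefore arises by isotopy extension from a loop of embeddings of $\bigcup N_i$ in $S^4$. The space of ordered configurations of $n$ points in $S^4$ is simply connected, so $f$ is a product of sphere twists along the $\partial N_i$. These lie in $Z_n$ by (a).
\end{proof}

Thus $\cL_n$ is a group, and $f(B)\cdot g(B)=fg(B)$ for all diffeomorphisms $f,g$ of $S^4$ rel.\ $K$. Deleting the $i$th component is a homomorphism $d_i\colon\cL_n\to\cL_{n-1}$. The action on $\pi_1X_n$ gives a homomorphism $\cL_n\to\mathrm{Out}(F_n)$ with kernel $\cA_n$, and $\cB_n=\cA_n\cap\bigcap_i\ker d_i$.

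Any $n$ disjoint, ordered, oriented $3$-balls can be identified with $B$ by a diffeomorphism of $S^4$. The choice of identification does not matter. Indeed, a diffeomorphism preserving each oriented $B_i$ can be isotoped through such diffeomorphisms to fix $K$. It then comes from the central subgroup $Z_n$, and so acts trivially on $\cL_n$.

\subsection{Implantation along graphs}
Let $H_n\subset\Int X_n$ be a thin regular neighborhood of a wedge of $n$ circles, the $i$th of which crosses $B_i$ once positively and misses the other balls. Then $H_n\cong\natural^nS^1\times B^3$ and $\pi_1H_n=F_n$. Since $H_n$ is the product of a $3$-manifold with an interval, any two diffeomorphisms of $H_n$ rel.\ $\partial$ can be isotoped to have disjoint supports. So $\pi_0\Diff_\partial(H_n)$ is abelian. Let $\cD_n$ be its quotient by the local diffeomorphisms, and define a homomorphism
\[
q\colon\cD_n\to\cL_n,\qquad q(f)=f(B).
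\]

\begin{lem}\label{lem:q}
The image of $q$ is $\cA_n$; in particular $\cA_n$ is abelian. Moreover $q\colon\cD_1\to\cL_1$ is an isomorphism.
\end{lem}

\begin{proof}
The last statement follows from (b), since $X_1$ is the union of $H_1$ and a collar. Let $n\ge2$. Loops can be pushed off $H_n$, so the image of $q$ lies in $\cA_n$.

Fix a base point $p\in\partial_1X_n\setminus B$. Choose disjoint proper arcs $a_2,\dots,a_n$ missing $B\cup H_n$, with $a_i$ running from near $p$ to $\partial_iX_n$. Cutting $X_n$ along $B$ gives an $n$-times punctured $4$-sphere, and drilling out the arcs turns this into a $4$-ball. Hence the exterior of the arcs in $X_n$ is a $1$-handlebody, and it is the union of $H_n$ and a collar.

Suppose that $f\in\cM_n$ induces an inner automorphism $f_*$ of $\pi_1(X_n,p)$. As $f_*$ fixes $x_1$, it is conjugation by a power of $x_1$. After multiplying $f$ by a power of $\rho_1$, we have $f_*=\mathrm{id}$. The loop $f(a_i)a_i^{-1}$ then commutes with $x_i$, so it is a power of $x_i$. After multiplying by powers of $\rho_2,\dots,\rho_n$, each $f(a_i)$ is homotopic to $a_i$ rel.\ endpoints, and we may isotope $f$ to fix the arcs. If $f$ changes the normal framing of $a_i$ by the nontrivial element of $\pi_1SO(3)$, we multiply it by $\tau_i$. Now $f$ can be isotoped to be the identity near the arcs, and hence to be supported in $H_n$.
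\end{proof}

From now on we write $\cD_n$ and $\cA_n$ additively and identify $\cD_1=\cA_1=\cL_1$.

Call an embedding $H_m\to S^4$ \emph{untwisted} if it induces the same spin structure on $H_m$ as the inclusion does. Let $W$ be $H_n$ or $X_n$. Every homomorphism $\psi\colon F_m\to F_n$ is induced, up to conjugation, by an untwisted embedding $H_m\to\Int W$. This embedding is unique up to isotopy, because $\psi$ determines the isotopy class of the core graph and the spin structure determines the framings of the $1$-handles. Pushing diffeomorphisms forward therefore gives homomorphisms
\[
\psi_*\colon\cD_m\to\cD_n,\qquad(\psi\psi')_*=\psi_*\psi'_*,\qquad\mathrm{id}_*=\mathrm{id},
\]
and $q\psi_*$ may be computed from any untwisted embedding $H_m\to\Int X_n$ inducing $\psi$. If $\psi$ is trivial, the embedding can be taken to lie in a ball, so $\psi_*=0$. For $w\in F_n$, we write $w_*\colon\cL_1\to\cD_n$ for the map induced by $x_1\mapsto w$.

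Let $\epsilon_i\colon\cD_m\to\cD_m$ be induced by the endomorphism of $F_m$ that kills $x_i$ and fixes the other generators. The $\epsilon_i$ are commuting idempotents, and $\Pi=\prod_i(1-\epsilon_i)$ is a projection onto $\cE_m:=\bigcap_i\ker\epsilon_i$. If $\psi(x_i)=1$ then $\psi_*=\psi_*\epsilon_i$. Hence
\begin{equation}\label{eq:kill}
\psi_*(\cE_m)=0\quad\text{whenever $\psi$ kills one of $x_1,\dots,x_m$.}
\end{equation}

\subsection{Sublinks}
Let $n\ge2$ and $g\in F_{n-1}$. Carry the ball $N_n$ around a loop in $X_{n-1}$ representing $g$, and apply isotopy extension. This gives an element of $\cM_n$, well defined up to the sphere twist $\tau_n$, and hence a link $\push_g\in\cL_n$. With a suitable convention for the direction of travel, it acts on $F_n$ by
\[
x_n\mapsto gx_ng^{-1},\qquad x_j\mapsto x_j\quad(j<n).
\]
The link $\push_1$ is the unlink. If $n=2$ then every $\push_g$ is the unlink, since by (b) it is represented by a power of $\rho_1$.

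\begin{lem}\label{lem:push}
Let $n\ge2$. Suppose that $L_n\approx B_n$ rel.\ $K$ and that $d_nL$ is the unlink. Then $L=\push_g$ for some $g\in F_{n-1}$. If $L$ is also $\pi_1$-trivial, then $L$ is the unlink.
\end{lem}

\begin{proof}
We may assume that $L_n=B_n$ and that the other components miss $N_n$. By the disc theorem in $S^4\setminus N_n$, we can represent $L$ by a diffeomorphism $f$ that is the identity on $N_n\cup\nu K$. By Proposition~\ref{prop:group}, the class of $f$ in $\cM_{n-1}$ lies in $Z_{n-1}$. The generators of $Z_{n-1}$ have representatives that are supported away from $N_n$ and lie in $Z_n$. So we may assume that $f$ is trivial in $\cM_{n-1}$. Then $f$ arises from a loop of embeddings of $N_n$ in $X_{n-1}$, that is, $L=\push_g$.

For the last statement we may assume $n\ge3$. An inner automorphism that fixes $x_1$ and $x_2$ is the identity. So $g$ commutes with $x_n$, and $g=1$.
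\end{proof}

For $S\subset\{1,\dots,n\}$, let $\iota_S\colon F_{|S|}\to F_n$ be the inclusion of the generators indexed by $S$, and let $\kappa_S\colon F_n\to F_{|S|}$ be the retraction killing the others. The sublink of $q(f)$ indexed by $S$ is $q\kappa_{S*}(f)$, because the inclusion of $H_n$ in the exterior of $\bigsqcup_{i\in S}K_i$ is untwisted and induces $\kappa_S$. The following is a more precise form of Theorem~\ref{thm:group}(1).

\begin{thm}\label{thm:decomp}
The maps $\epsilon_i$ and $\Pi$ descend to $\cA_n$, and $\Pi\cA_n=q(\cE_n)=\cB_n$. We have
\[
\cA_n=\bigoplus_{S\ne\emptyset}\cB_S,\qquad\cB_S:=q\iota_{S*}(\cE_{|S|}),
\]
and passing to the sublink indexed by $S$ is an isomorphism $\cB_S\to\cB_{|S|}$. If $L\in\cA_n$ and $L_i\approx B_i$ rel.\ $K$ for some $i$, then $\Pi L=0$.
\end{thm}

\begin{proof}
We may assume $n\ge2$. The links in $\cA_n$ whose $i$th component is isotopic to $B_i$ rel.\ $K$ form a subgroup $U_i$, and $d_i$ is injective on $U_i$ by Lemma~\ref{lem:push}. For $f\in\cD_n$, the link $q\epsilon_if$ lies in $U_i$, since it can be computed from an embedding that misses $B_i$. Also $d_iq\epsilon_if=d_iqf$. Thus $q\epsilon_if=0$ if and only if $d_iqf=0$.

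It follows that the $\epsilon_i$ descend to commuting idempotents of $\cA_n$ with $\ker\epsilon_i=\ker d_i$. In particular $q(\cE_n)=\Pi\cA_n=\cB_n$. If $L\in U_i$, then $L-\epsilon_iL\in U_i\cap\ker d_i=0$, so $\Pi L=0$.

The idempotents $\prod_{i\in S}(1-\epsilon_i)\prod_{i\notin S}\epsilon_i$ are orthogonal and have sum $1$. On $\cD_n$ the one indexed by $S$ equals $\iota_{S*}\Pi\kappa_{S*}$, and it vanishes for $S=\emptyset$. This gives the decomposition. For $i\notin S$ we have $\cB_S\subset U_i$, so $d_i$ maps $\cB_S$ isomorphically onto the corresponding summand of $\cA_{n-1}$. Deleting the components outside $S$ one at a time shows that $\cB_S\cong\cB_{|S|}$.
\end{proof}

By \eqref{eq:kill}, the $i$th component of a link in $\cB_S$ is unknotted unless $S=\{i\}$. So the links in $\cA_n$ with unknotted components are exactly those in $\bigoplus_{|S|\ge2}\cB_S$.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
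After applying a diffeomorphism rel.\ $K$, we may assume that $L'=B$. We induct on $n$, the case $n=1$ being trivial. By induction $d_nL$ is the unlink, so $L=\push_g$ by Lemma~\ref{lem:push}. This settles $n=2$.

Let $n\ge3$ and $i<n$, and choose $j\ne i,n$. The class $x_jx_n$ is represented by a loop missing $B_i$, so $x_jgx_ng^{-1}$ is represented by a loop missing $L_i$. Since $L_i\approx B_i$ rel.\ $K$, this element is conjugate to a word not involving $x_i$. Write $g=x_j^ah$, where the reduced word $h$ does not begin with $x_j^{\pm1}$. Then $x_jhx_nh^{-1}$ is a cyclically reduced conjugate of $x_jgx_ng^{-1}$, so $x_i$ does not occur in $g$. This holds for every $i<n$, so $g=1$.
\end{proof}

\begin{rem}\label{rem:push}
Let $n\ge3$, and let $g$ be a nonzero power of $[x_1,[x_2,\ldots,[x_{n-2},x_{n-1}]\ldots]]$. Then $\push_g$ is Brunnian, and different powers are distinguished by their images in $\mathrm{Out}(F_n)$. These links are not $\pi_1$-trivial.
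\end{rem}

\section{Covering links and virtually unknotted balls}\label{sec:cover}

In this section we compute the covering links of implanted diffeomorphisms. We then show that passing to a covering link preserves both virtual unknottedness and topological isotopy.

\subsection{Computing covering links}
Let $n\ge2$. Identify the universal cover of $S^4\setminus K_n$ with $\R^4=\R\times\R^3$, so that the preimage of $\Int B_n$ is $\Z\times\R^3$ and the deck transformations are the integer translations. For $i<n$, let $B_{i,s}$ be the lift of $B_i$ to the sheet $(s,s+1)\times\R^3$, and let $L_{i,s}$ be the lift of $L_i$ with the same boundary. For a finite ordered set $P\subset\{1,\dots,n-1\}\times\Z$, put
\[
B_P=\bigsqcup_{(i,s)\in P}B_{i,s},\qquad T_PL=\bigsqcup_{(i,s)\in P}L_{i,s}.
\]
Isotopies rel.\ $K$ lift, so $T_P$ is a well defined map $\cL_n\to\cL_{|P|}$. When $P=\{(1,0),\dots,(n-1,0)\}$ we write simply $T\colon\cL_n\to\cL_{n-1}$. When $n=2$ we regard $P$ as a subset of $\Z$.

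Let $F_\infty\le F_n$ be the kernel of the exponent sum of $x_n$. It is free on the elements $x_{i,s}=x_n^sx_ix_n^{-s}$ with $i<n$ and $s\in\Z$. Identify $F_{|P|}$ with the free group on those $x_{i,s}$ with $(i,s)\in P$. For $d\in\Z$, define $p_d\colon F_\infty\to F_{|P|}$ by
\[
p_d(x_{i,s})=\begin{cases}x_{i,s+d}&\text{if }(i,s+d)\in P,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:formula}
The map $T_P$ restricts to a homomorphism $\cA_n\to\cA_{|P|}$. If $\psi\colon F_m\to F_n$ has image in $F_\infty$, then
\[
T_P\,q\,\psi_*=\sum_{d\in\Z}q\,(p_d\psi)_*.
\]
\end{lem}

\begin{proof}
Let $f$ and $g$ be supported in $H_n$. The complement of the preimage of $H_n$ in $\R^4$ is connected, so $f$ and $g$ have lifts $\widetilde f$ and $\widetilde g$ that are the identity on it. Then $T_Pf(B)=\widetilde f(B_P)$, and likewise for $g$ and $fg$.

Choose based loops generating $\pi_1(\R^4\setminus\partial B_P)$ that miss the preimage of $H_n$. Take a large $4$-ball in $\R^4$ containing these loops, $B_P$, and $\widetilde g(B_P)$. By the disc theorem, there are diffeomorphisms $f'$ and $g'$ of $S^4$ that agree with $\widetilde f$ and $\widetilde g$ on this ball. Since $f'$ fixes the loops, $T_Pf(B)=f'(B_P)$ is $\pi_1$-trivial. Since $T_Pfg(B)=f'g'(B_P)$, the map $T_P$ is a homomorphism.

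An untwisted embedding $H_m\to\Int X_n$ inducing $\psi$ lifts to disjoint embeddings $e_d\colon H_m\to\R^4$, $d\in\Z$. They are untwisted because $\R^4$ has only one spin structure. Reading off intersections with $B_P$ shows that $e_d$ induces $p_d\psi$. The lift of an implanted diffeomorphism is the product of its implantations along all the $e_d$, and only finitely many of these meet $B_P$. The formula follows.
\end{proof}

\begin{lem}\label{lem:far}
For each $L\in\cA_2$ there is a constant $c$ such that $\Pi T_PL=0$ whenever $|P|\ge2$ and any two elements of $P$ differ by at least $c$.
\end{lem}

\begin{proof}
Choose $c$ such that $B_{1,0}\cup L_{1,0}$ lies in $(-c/2,c/2)\times\R^3$. The translates of this slab by the elements $s\in P$ are disjoint. The disc theorem gives a diffeomorphism $f_s$ that has compact support in the $s$th slab, fixes $\partial B_{1,s}$, and takes $B_{1,s}$ to $L_{1,s}$. The complement of $\partial B_{1,s}$ in the slab has fundamental group $\Z$, on which $f_s$ acts trivially. So $f_s(B_P)$ is $\pi_1$-trivial, and $T_PL=\sum_{s\in P}f_s(B_P)$. Each summand has a component in common with $B_P$, and so is killed by $\Pi$ by Theorem~\ref{thm:decomp}.
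\end{proof}

\subsection{Virtually unknotted balls}
We represent elements of $\cL_1$ by balls $\Delta=f(1\times B^3)$ with $f\in\Diff_\partial(S^1\times B^3)$. Since $Z_1$ consists of local diffeomorphisms, two such balls are equal in $\cL_1$ exactly when they are isotopic rel.\ $\partial$ in $S^1\times B^3$. Let $\widetilde\Delta\subset\R\times B^3$ be the lift with boundary $0\times S^2$. Then $\Delta$ is virtually unknotted if and only if $\widetilde\Delta\approx0\times B^3$ rel.\ $\partial$. Indeed, an isotopy in a finite cover lifts to $\R\times B^3$, and the track of an isotopy of $\widetilde\Delta$ embeds in every sufficiently large finite cover.

Let $\sigma\Delta\in\cL_1$ be obtained by rescaling $\R$ until $\widetilde\Delta$ lies in a thin slab about $0\times B^3$, and then projecting to $S^1\times B^3$. The lift of $\sigma\Delta$ is isotopic to $\widetilde\Delta$. Hence $\sigma^2=\sigma$ and $\sigma^{-1}(0)=\cV$.

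\begin{lem}\label{lem:sigma}
For $i<n$, we have the following equalities of maps $\cL_1\to\cA_{n-1}$:
\[
Tq(x_n)_*=0,\qquad Tq(x_ix_n)_*=q(x_i)_*\sigma.
\]
Consequently $\sigma$ is a homomorphism, $\cV$ is a subgroup, and $1-\sigma$ is a retraction of $\cL_1$ onto $\cV$.
\end{lem}

\begin{proof}
The first equality holds because a circle representing $x_n$ can be chosen to miss $B_1,\dots,B_{n-1}$.

For the second, choose an untwisted embedding of $S^1\times B^3$ along $x_ix_n$ that meets $B_i$ in $1\times B^3$, meets $B_n$ in $(-1)\times B^3$, and misses the other balls. It lifts to an embedding $e\colon\R\times B^3\to\R^4$ that meets $B_{1,0}\sqcup\cdots\sqcup B_{n-1,0}$ only in $e(0\times B^3)\subset B_{i,0}$. The link $Tq(x_ix_n)_*\Delta$ is obtained by replacing this sub-ball with $e(\widetilde\Delta)$. After rescaling $\R$, it is the unlink with a copy of $\widetilde\Delta$ inserted in a thin bicollar of a sub-ball of the $i$th component. The link $q(x_i)_*\sigma\Delta$ has the same description. Any two such bicollars are related by an isotopy that preserves the unlink and fixes its boundary, so the two links are equal.

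Taking $n=2$ gives $\sigma=Tq(x_1x_2)_*$, which is a homomorphism.
\end{proof}

The next lemma says that virtual unknottedness can be tested in any $1$-handlebody that carries the knotting.

\begin{lem}\label{lem:intrinsic}
Let $H\subset\Int(S^1\times B^3)$ be a compact connected $4$-dimensional $1$-handlebody that meets $1\times B^3$ exactly in the cocore $D$ of one $1$-handle. Let $D'\subset H$ be a properly embedded $3$-ball that agrees with $D$ near its boundary, and let $\Delta$ be obtained from $1\times B^3$ by replacing $D$ with $D'$. Let $\widetilde D$ and $\widetilde D'$ be lifts with common boundary to the universal cover $\widetilde H$. Then $\widetilde\Delta\approx0\times B^3$ rel.\ $\partial$ in $\R\times B^3$ if and only if $\widetilde D'\approx\widetilde D$ rel.\ $\partial$ in $\widetilde H$.
\end{lem}

\begin{proof}
We first recall a standard criterion. Let $E'$ be a proper $3$-ball in $B^4$ that agrees near its boundary with the equatorial ball $E$. The boundary sum of the two sides of $E'$ is $B^4$, so if one side is a $4$-ball then so is the other. In that case Cerf's theorem gives a diffeomorphism of $B^4$ rel.\ $\partial$ taking $E$ to $E'$, and its support can be isotoped off $E$. Thus $E'\approx E$ rel.\ $\partial$ if and only if a given side of $E'$ is a $4$-ball.

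This criterion also applies in $\R\times B^3$ and in $\widetilde H$. Both are thickened trees, and we use the $4$-ball given by a sufficiently large finite subtree. Enlarging the subtree does not change the diffeomorphism types of the two sides, and the track of any isotopy of a $3$-ball lies in such a $4$-ball.

Lift $D$ and $D'$ to balls $D_0\subset0\times B^3$ and $D_0'\subset\widetilde\Delta$. In the preimage of $H$ in $\R\times B^3$, choose a compact connected sub-handlebody $C$ that contains $D_0\cup D_0'$ away from its frontier. Choose $r$ with $C\subset(-r,r)\times B^3$, and put $V=[-r,0]\times B^3$. The ball $D_0$ splits $C$ as $C_-\natural C_+$, where $C_-=C\cap V$. Since $H_3(C;\Z)=0$, the ball $D_0'$ is homologous to $D_0$ rel.\ $\partial$. So it splits $C$ as $C_-'\natural C_+'$, with $C_\pm'\cap\partial C=C_\pm\cap\partial C$. The lower side of $\widetilde\Delta$ in $[-r,r]\times B^3$ is
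\[
V'=(V\setminus C_-)\cup C_-'.
\]
Thus $\widetilde\Delta\approx0\times B^3$ if and only if $V'$ is a $4$-ball.

Take a base point on $\partial D_0$. The group $\pi_1C_\pm$ is carried by $C_\pm\cap\partial C$, so $\pi_1C_\pm\le\pi_1C_\pm'$. Since $\pi_1C_-*\pi_1C_+=\pi_1C=\pi_1C_-'*\pi_1C_+'$, both inclusions are equalities. The cover of $C$ corresponding to $\pi_1C_-$ is the boundary sum of $C_-$ with a thickened tree, and $C_-'$ lifts to it diffeomorphically. Truncate the thickened tree to a $4$-ball $U$, large enough that $C_-\natural U$ contains a neighborhood of this lift. Then
\[
C_-\natural U=C_-'\natural Q
\]
for a compact manifold $Q$, which is simply connected by van Kampen's theorem. Gluing on the closure of $V\setminus C_-$ along $C_-\cap\partial C$ gives
\[
B^4\cong V\natural U=V'\natural Q.
\]
Hence $V'$ is a $4$-ball if and only if $Q$ is.

Finally, the universal cover of $C_-\natural U$ is a thickened subtree of $\widetilde H$. The manifold $Q$ lifts to it diffeomorphically, as one side of a lift of $D'$. By the criterion, $Q$ is a $4$-ball if and only if $\widetilde D'\approx\widetilde D$.
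\end{proof}

\begin{prop}\label{prop:necessary}
If every component of $L\in\cA_n$ is virtually unknotted, then so is every component of $T_PL$.
\end{prop}

\begin{proof}
Write $L=f(B)$ with $f$ supported in $H_n$. Fix $(i,s)\in P$, and put $D=B_i\cap H_n$ and $D'=f(D)$. Lemma~\ref{lem:intrinsic}, applied in the exterior of $K_i$, gives an isotopy from $\widetilde D'$ to $\widetilde D$ in the universal cover $\widetilde H_n$.

The preimage $\widehat H$ of $H_n$ in $\R^4$ is a connected cover of $H_n$, and it meets $B_{i,s}$ in a single lift of $D$. The ball $L_{i,s}$ is obtained by replacing this lift with the corresponding lift of $D'$. The isotopy above has compact track, so it takes place in the universal cover of a compact connected sub-handlebody $H\subset\widehat H$. Now apply Lemma~\ref{lem:intrinsic} to $H$ in the exterior of $\partial B_{i,s}$.
\end{proof}

\subsection{Topological isotopy}
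Local diffeomorphisms are topologically isotopic to the identity, by the Alexander trick. So there is a homomorphism of abelian groups
\[
\Top\colon\cL_1=\cM_1/Z_1\to\pi_0\Homeo_\partial(S^1\times B^3).
\]

\begin{thm}[Budney--Gabai]\label{thm:BG}
The barbell diffeomorphisms $\boldsymbol{\delta_k}$, $k\ge4$, of $S^1\times B^3$ represent elements of $\cV$ \cite[Corollary 9.15]{BG21}. Their images under $\Top$ are linearly independent \cite[Theorem 1.1 and its proof in Section 4]{BG25}.
\end{thm}

\begin{lem}\label{lem:top}
\begin{enumerate}
\item If $L$ and $L'$ are topologically isotopic rel.\ $K$, then $T_PL$ and $T_PL'$ are topologically isotopic rel.\ their boundary.
\item If $L\in\cA_2$ is topologically isotopic to $B$ rel.\ $K$, then $\Top(TL)=\Top(L_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The isotopy lifts to $\R^4$, and the lift fixes every $\partial B_{i,s}$. It is given by a level-preserving homeomorphism of $\R^4\times[0,1]$, so it extends to the one-point compactification $S^4$.

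(2) Write $L=f(B)$ with $f$ supported in $H_2$, and let $h_t$ be a topological isotopy rel.\ $K$ with $h_0=\mathrm{id}$ and $h_1(L)=B$. We first replace $h_t$ by an isotopy that is the identity near $K$. The set $C=h_1^{-1}(X_2)$ is a compact subset of $S^4\setminus K$. By the topological isotopy extension theorem \cite[Corollary 1.2]{EK}, there is a compactly supported isotopy $g_t$ of $S^4\setminus K$ that starts at the identity and agrees with $h_t$ on $C$. Extend it over $K$ by the identity. Since $g_1(C)=X_2$, we have $g_1(L_1)\subset B_1\cup\nu K$. As $g_1(L_1)$ is connected and contains $K_1$, it lies in $N_1$.

Let $N_{1,0}\subset\R^4$ be the lift of $N_1$ containing $B_{1,0}$. Identify $\R^4\cup\{\infty\}$ with the original $S^4$ by a diffeomorphism that equals the covering projection on $N_{1,0}$. Under this identification, the lift of $g_t$ carries $TL$ to $g_1(L_1)$. The isotopy $g_t$ itself carries $L_1$ to $g_1(L_1)$. Both isotopies are the identity near $K_1$.

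Now $L_1=f(B_1)$, and $TL=f'(B_1)$ with $f'$ as in the proof of Lemma~\ref{lem:formula}. Both $f$ and $f'$ are the identity near $K_1$. We have shown that $f^{-1}f'$ is topologically isotopic, rel.\ a neighborhood of $K_1$, to a homeomorphism $k$ preserving $B_1$. After shrinking $\nu K_1$, which only adds a collar to $X_1$, this is an isotopy of $S^1\times B^3$ rel.\ $\partial$. By the Alexander trick in $1\times B^3$, extended over a bicollar, we may assume that $k$ fixes $1\times B^3$ pointwise. Cutting along this ball and applying the Alexander trick again shows that $k$ is isotopic to the identity rel.\ $\partial$. Hence $\Top(TL)=\Top(L_1)$.
\end{proof}

\section{Brunnian links of $3$-balls}\label{sec:brunnian}

We begin with two-component Brunnian links whose covering link is a prescribed ball. We then prescribe covering links with several components, and pass from two to $n$ components by Bing doubling.

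\begin{thm}\label{thm:two}
The homomorphism
\[
\gamma=(x_1)_*+(x_2)_*-(x_1x_2)_*\colon\cL_1\to\cD_2
\]
takes values in $\cE_2$, and $Tq\gamma=1-\sigma$. In particular $q\gamma$ embeds $\cV$ as a direct summand of $\cB_2$. If $\Delta\in\cV$ and $\Top(\Delta)\ne0$, then $q\gamma\Delta$ is not topologically isotopic to the unlink rel.\ $K$.
\end{thm}

\begin{proof}
We have $\epsilon_1\gamma=(x_2)_*-(x_2)_*=0$, and similarly $\epsilon_2\gamma=0$. Lemma~\ref{lem:formula} gives $Tq(x_1)_*=1$, so $Tq\gamma=1-\sigma$ by Lemma~\ref{lem:sigma}. Therefore $(1-\sigma)T\colon\cB_2\to\cV$ is a left inverse of $q\gamma|_{\cV}$.

For $\Delta\in\cV$, the link $q\gamma\Delta$ has unknotted first component, and $Tq\gamma\Delta=\Delta$. The last statement now follows from Lemma~\ref{lem:top}(2).
\end{proof}

To place a link with $m$ components over a single ball, we spread it over $m$ sheets of the cover, chosen so that its translates do not contribute. Let $J=\{2,4,8,\ldots\}$, and write $u_s=x_2^sx_1x_2^{-s}\in F_2$. For a subset $S=\{s_1<\cdots<s_m\}$ of $J$ with $m\ge2$, define $\psi_S\colon F_m\to F_2$ by
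\[
\psi_S(x_1)=u_{s_1}u_1^{-1},\qquad\psi_S(x_a)=u_{s_a}\quad(2\le a\le m).
\]
If $S\subset P$, we write $\iota_S\colon F_m\to F_{|P|}$ for the inclusion $x_a\mapsto u_{s_a}$.

\begin{lem}\label{lem:sheets}
We have $\psi_{S*}(\cE_m)\subset\cE_2$. For $f\in\cE_m$ and a finite set $P\subset J$,
\[
T_Pq\psi_{S*}f=\begin{cases}q\iota_{S*}f&\text{if }S\subset P,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Killing either generator of $F_2$ kills $\psi_S(x_1)$. So the first statement follows from \eqref{eq:kill}.

For the second, we evaluate the sum in Lemma~\ref{lem:formula}. A nonzero integer $d$ is a difference of two elements of $J\cup\{1\}$ in at most one way. So for $d\ne0$, at most one of $u_1,u_{s_1},\dots,u_{s_m}$ survives under $p_d$. Since $m\ge2$, the map $p_d\psi_S$ kills a generator, and its term vanishes by \eqref{eq:kill}. The map $p_0\psi_S$ equals $\iota_S$ if $S\subset P$, and kills a generator otherwise.
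\end{proof}

\begin{lem}\label{lem:bing}
For every $n\ge2$ there is a homomorphism $b\colon\cE_2\to\cE_n$ with $T^{n-2}qb=q$.
\end{lem}

\begin{proof}
For $n=2$ take the identity. For $n\ge3$, define $\beta\colon F_{n-1}\to F_n$ by
\[
\beta(x_1)=x_1x_nx_1^{-1}x_n^{-1}=x_{1,0}\,x_{1,1}^{-1},\qquad\beta(x_i)=x_i=x_{i,0}\quad(2\le i\le n-1).
\]
Killing any generator of $F_n$ kills some $\beta(x_i)$, so $\beta_*(\cE_{n-1})\subset\cE_n$ by \eqref{eq:kill}. For the operation $T$ we have $p_0\beta=\mathrm{id}$, while $p_d\beta$ kills $x_2$ if $d\ne0$. By Lemma~\ref{lem:formula} and \eqref{eq:kill}, $Tq\beta_*=q$ on $\cE_{n-1}$. The lemma follows by induction.
\end{proof}

Fix $n\ge2$. For finite sets $S,P\subset J$ with $|S|\ge2$, put
\[
j_S=q\,b\,\psi_{S*}\colon\cE_{|S|}\to\cB_n,\qquad R_P=T_PT^{n-2}\colon\cA_n\to\cA_{|P|}.
\]
Then $R_PL$ is an iterated covering link of $L$. By Lemmas~\ref{lem:sheets} and~\ref{lem:bing},
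\begin{equation}\label{eq:key}
R_P\,j_S=\begin{cases}q\iota_{S*}&\text{if }S\subset P,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Part (1) is contained in Theorem~\ref{thm:decomp}.

(2) Choose pairwise disjoint sets $S_k\subset J$ with $|S_k|=m_k$, and let $r_k=\Pi R_{S_k}\colon\cB_n\to\cB_{m_k}$. Any two elements of $S_k$ differ by at least $\min S_k$, which tends to infinity with $k$. Applying Lemma~\ref{lem:far} to $T^{n-2}L$, we see that each $L\in\cB_n$ is killed by all but finitely many $r_k$. So we have a homomorphism
\[
r=(r_k)\colon\cB_n\to\bigoplus_k\cB_{m_k}.
\]
By \eqref{eq:key}, $r_kj_{S_k}=q$ and $r_kj_{S_\ell}=0$ for $\ell\ne k$. Since $q(\cE_m)=\cB_m$, the map $r$ is onto.

(3) Take every $m_k=2$. By Theorem~\ref{thm:two}, the map $\bigl((1-\sigma)Tr_k\bigr)_k\colon\cB_n\to\bigoplus_k\cV$ is a left inverse of $\sum_kj_{S_k}\gamma\colon\bigoplus_k\cV\to\cB_n$.

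(4) Let $\Lambda\le\cV$ be generated by the $\boldsymbol{\delta_k}$, $k\ge4$. By Theorem~\ref{thm:BG}, it is free abelian of infinite rank, and $\Top$ is injective on it. Let $S\subset J$ be any two-element set. By \eqref{eq:key}, $R_Sj_S\gamma\Delta=q\gamma\Delta$. So by Lemma~\ref{lem:top}(1) and Theorem~\ref{thm:two}, the link $j_S\gamma\Delta$ is not topologically isotopic to the unlink for any nonzero $\Delta\in\Lambda$.

If two links $f(B)$ and $g(B)$ are topologically isotopic rel.\ $K$, then so are $B$ and their difference $f^{-1}g(B)$. Hence $j_S\gamma(\Lambda)$ is the required subgroup. For the same reason, no two links in any one coset of $j_S\gamma(\Lambda)$ are topologically isotopic rel.\ $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (2). The components of a Brunnian link with $n\ge2$ components are unknotted, so (2) implies (1) by Lemma~\ref{lem:formula} and Proposition~\ref{prop:necessary}.

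Assume (1). Write $L=q(f)$ with $f\in\cD_m$, and let $\Delta_1,\dots,\Delta_m\in\cV$ be the classes of its components. We first express $L$ as a covering link of a link with unknotted components. Let $\iota\colon F_m\to F_{m+1}$ be the inclusion, and put
\[
L'=q\Bigl(\iota_*f+\sum_{i=1}^m\bigl((x_{m+1})_*-(x_ix_{m+1})_*\bigr)\Delta_i\Bigr)\in\cA_{m+1}.
\]
The class of a component of $L'$ is computed by killing all the other generators. For $i\le m$ the $i$th component is $\Delta_i-\Delta_i=0$, and the last is $\sum_i(\Delta_i-\Delta_i)=0$. By Lemmas~\ref{lem:formula} and~\ref{lem:sigma},
\[
TL'=q(f)-\sum_{i=1}^mq(x_i)_*\sigma\Delta_i=L.
\]

Index the components of $L'$ by a set $P\subset J$ with $m+1$ elements. Since they are unknotted, Theorem~\ref{thm:decomp} gives
\[
L'=\sum_{S\subset P,\ |S|\ge2}q\iota_{S*}f_S,\qquad f_S\in\cE_{|S|}.
\]
Put $L''=\sum_Sj_Sf_S\in\cB_n$. By \eqref{eq:key}, $TR_PL''=TL'=L$.

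Finally, choose a two-element set $S'\subset J\setminus P$. Then $R_Pj_{S'}=0$, so $TR_P$ sends every link in the coset $L''+j_{S'}\gamma(\Lambda)$ to $L$. This coset is an infinite subset of $\cB_n$, and we showed above that no two of its elements are topologically isotopic rel.\ $K$. At most one of them is the unlink, and the rest are Brunnian. This proves (3).
\end{proof}

\end{document}
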